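\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cadlag}{c\`adl\`ag}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Forcing Martingales By Their Marginals}
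\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{\emph{Key Words}: Martingale, Marginal distributions, Convex order, Peacock, Calibration.}
\blfootnote{\emph{AMS 2020 Classification}: 60G44, 60E15, 60J25, 91G20.}

\begin{abstract}
We ask how far a martingale in $\R^d$ is determined by its marginal distributions, and whether it can be chosen to depend continuously on them. For $d=1$, Lowther proved that there is exactly one continuous choice. We show that, for $d\ge2$, every choice can be forced. Starting from any martingale with jointly continuous marginal densities vanishing at infinity, an arbitrarily small perturbation in total variation gives marginals which belong to exactly one martingale. This is a continuous Markov process, and is as close as we like to the martingale we started with.

It follows that a generic family of marginals has a unique martingale, and that a method of fitting martingales is continuous precisely at those marginals where there is no choice to be made. We also prove that no method is continuous at the marginals of Brownian motion, even if the densities are required to converge together with all of their spatial derivatives.
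\end{abstract}

\section{Introduction}

This paper concerns martingales in $\R^d$ with prescribed marginal distributions. We show that when $d\ge2$ every martingale can be forced, in the sense that a small change to its marginals leaves only one martingale fitting them, and this one is close to the original. As a consequence, we find all of the points at which a method of fitting martingales to marginals can be continuous.

The question of existence is classical. Strassen \cite{Strassen} proved in 1965 that a sequence of integrable distributions gives the marginals of a martingale exactly when it increases in the convex order. Kellerer \cite{Kellerer} treated continuous time on the real line, where the martingale can be taken to be Markov, and Hirsch and Roynette \cite{HR} proved that every family of integrable distributions on $\R^d$ which increases in the convex order is fitted by a martingale. Such families are known as peacocks. The martingale is far from unique in the familiar cases. For example, many `fake Brownian motions' share the marginals of Brownian motion (see \cite{HK} and \cite{BLPS}).

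In finance, the marginals are implied by the prices of European options, and a martingale fitting them has to be selected in order to value anything else. For a single asset the usual selection is the local volatility model of Dupire \cite{Dupire}. Lowther \cite{Lowther} showed that this extends to all weakly continuous real peacocks, that the resulting martingale depends continuously on the marginals, and that no other selection has this property. His proof of the last statement uses a dense set of peacocks, each of which has only one martingale. Real peacocks with a unique martingale are also central to the work of Br\"uckerhoff, Huesmann and Juillet \cite{BHJ}.

Much less is known for several assets. Pammer, Robinson and Schachermayer \cite{PRS} fit a martingale diffusion to any weakly continuous square integrable peacock on $\R^d$ after Gaussian regularization, and show that in the plane such diffusions need not be unique. Juillet \cite{Juillet} showed that the Lipschitz property behind the one dimensional theory can fail. For two marginals, Br\"uckerhoff and Juillet \cite{BJ} found planar pairs which have a single martingale coupling but whose limit has many, and Beiglb\"ock, Hasenbichler and Pammer \cite{BHP} have an example of instability under convergence in total variation. In the other direction, Mattesini and Wiesel \cite{MW} prove stability for uniformly non-degenerate pairs. The negative results concern specially constructed marginals. They leave open the possibility that some method of fitting is stable at well behaved marginals, or at least that some martingales are more stable than others.

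We show here that neither is the case. Let us begin with the spaces involved. For finite measures $\alpha,\beta$ on $\R^d$ with finite first moments, write $\alpha\preceq\beta$ if $\alpha(f)\le\beta(f)$ for every convex $f:\R^d\to\R$. It is enough to check this for Lipschitz $f$. Time runs over $[0,1]$ throughout.

\begin{definition}
A \emph{peacock} is a weakly continuous family $\mu=(\mu_t)_{t\in[0,1]}$ of probability measures on $\R^d$, with finite first moments, such that $\mu_s\preceq\mu_t$ for $s\le t$. It is \emph{regular} if each $\mu_t$ has a density $\rho_t\in C_0(\R^d)$ and $t\mapsto\rho_t$ is continuous in the uniform norm.
\end{definition}

The set $\Pc$ of peacocks is complete under the metric
\[
W(\mu,\nu)=\sup_t W_1(\mu_t,\nu_t),
\]
where $W_1$ is the Wasserstein distance. Let $\D$ be the space of \cadlag\ paths from $[0,1]$ to $\R^d$, with coordinate process $X$ and filtration $\F_t=\sigma(X_s:s\le t)$. Write $\M$ for the probability measures on $\D$ under which $X$ is a martingale and is continuous in probability, and $\M(\mu)$ for those with marginals $\mu$. As recalled in Section \ref{sec:compact}, every martingale with marginals $\mu\in\Pc$ has a version whose law is in $\M(\mu)$, so this set is never empty. We say that $\mu$ is \emph{rigid} if $\M(\mu)$ has exactly one element. The metric on $\M$ will be
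\[
\dist(\PP,\QQ)=\inf\,\sup_t\E|X_t-Y_t|,
\]
with the infimum taken over all couplings of processes $X,Y$ with laws $\PP,\QQ$. Convergence in this metric is the same as convergence of the finite-dimensional distributions together with convergence of the marginals in $\Pc$.

Finally, say that $X$ is \emph{Markov at stopping times} if, for every $(\F_t)$-stopping time $\tau\le1$, the path after $\tau$ is conditionally independent of $\F_\tau$ given $(\tau,X_\tau)$. This includes the ordinary Markov property. It is weaker than the strong Markov property of \cite{Lowther}, where one transition function must serve for all $\tau$. The main result is as follows.

\begin{theorem}\label{thm:main}
Let $d\ge2$, let $\mu$ be a regular peacock with densities $\rho_t$, and choose any $\PP\in\M(\mu)$ and $\epsilon>0$. Then there is a peacock $\nu$ such that
\begin{enumerate}
\item each $\nu_t$ has a density bounded above by $\rho_t+\epsilon$,
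\item exactly one martingale measure $\QQ$ has marginals $\nu$,
\item $\dist(\PP,\QQ)<\epsilon$ and, under $\QQ$, the process $X$ has continuous paths and is Markov at stopping times.
\end{enumerate}
\end{theorem}

The uniqueness here is among all martingales, whether or not they are Markov or continuous, and $\PP$ is equally arbitrary. As $\epsilon\to0$ the new densities converge to $\rho_t$ in $L^p$ for every finite $p$, uniformly in $t$. This cannot be improved to $p=\infty$ (see Section \ref{sec:ex:densities}). The statement is false for $d=1$ since, by \cite{Lowther}, only one element of $\M(\mu)$ is then a limit of martingales with rigid marginals.

The proof occupies Sections \ref{sec:forcing} and \ref{sec:unique}. We record the history of a discrete approximation to $\PP$ in the fine structure of its position, so that different histories occupy disjoint cells. Storing the past in the present state is an idea which also appears in the backward deterministic martingales of Nutz, Wang and Zhang \cite{NWZ}. The difficulty here is to make every martingale with the given marginals respect this record, when the cells fill nearly all of the available space. We do this by moving the contents of one cell at a time, slowly, along line segments. For $d\ge2$ these are null sets, so the cells which they cross are hardly disturbed.

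Regular peacocks are dense, and we obtain the following for general marginals.

\begin{theorem}\label{thm:generic}
Let $d\ge2$. There is a dense $G_\delta$ subset of $\Pc$ consisting of rigid peacocks, whose martingales have continuous paths and are Markov at stopping times. The laws of these martingales form a dense $G_\delta$ subset of $\M$.
\end{theorem}

So, in the sense of Baire category, almost every martingale in $\R^d$ is determined by its marginals. The next result is what becomes of Lowther's continuity theorems (\cite{Lowther}, Theorems 1.4 and 1.5) in higher dimensions.

\begin{theorem}\label{thm:methods}
Let $d\ge2$, let $S$ be a dense subset of $\Pc$, and select a measure $\QQ_\nu\in\M(\nu)$ for each $\nu\in S$ in any way at all. Then, for every $\mu\in\Pc$, the set of limit points of the sequences $\QQ_{\nu^n}$, with $\nu^n\in S$ and $\nu^n\to\mu$, is equal to $\M(\mu)$.

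In particular, $\nu\mapsto\QQ_\nu$ is continuous at $\mu\in S$ if and only if $\mu$ is rigid.
\end{theorem}

On the line, the map taking a rigid peacock to its martingale extends continuously to every peacock. For $d\ge2$ it extends to no further point, and every method of fitting oscillates over the entire range of possible models.

One might hope to recover stability by only allowing smooth perturbations of the densities. This also fails. Let $\gamma_t$ be the normal distribution $N(0,(1+t)I)$, so that $\gamma$ gives the marginals of a Brownian motion with standard normal initial value.

\begin{theorem}\label{thm:smooth}
Let $d\ge2$. There are peacocks $\nu^m\to\gamma$, with strictly positive densities which are smooth in $x$, such that
\begin{enumerate}
\item the densities and each of their spatial derivatives converge to those of $\gamma$, as functions from $[0,1]$ to $C_0(\R^d)$, in every H\"older norm of exponent less than one,
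\item no sequence $\QQ_m\in\M(\nu^m)$ converges in $\M$.
\end{enumerate}
\end{theorem}

This needs a different argument, which is given in Section \ref{sec:smooth}. We make no claim about topologies in which the time derivatives of the densities also converge.

\section{Examples}

We look at some consequences of the results above, and at how far they are sharp. Here, $d\ge2$.

\subsection{Fake Brownian motions}\label{sec:ex:fake}

The peacock $\gamma$ is regular, and is fitted by Brownian motion. For a second martingale, write a standard normal vector as $R\Theta$, where $\Theta$ is uniform on the unit sphere and $R$ is an independent symmetric real variable. The laws of $\sqrt{1+t}\,R$ form a real peacock. If $M$ is a martingale fitting it, independent of $\Theta$, then $M_t\Theta$ has marginals $\gamma$ and never leaves the line through the origin on which it starts.

For a third, we use motionless particles as in \cite{BLPS}. Suppose that a peacock $\nu$ satisfies $\nu_t\ge\alpha$ for all $t$, where $\alpha$ is a measure of mass $p<1$. Then $(\nu_t-\alpha)/(1-p)$ is a peacock. Mixing a martingale which fits it with constant paths gives a $\QQ\in\M(\nu)$ with
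\begin{equation}\label{eq:frozen}
\QQ(X\textrm{ is constant})\ge p.
\end{equation}
As $\gamma_t\ge2^{-d/2}\gamma_0$, there is a planar martingale with Brownian marginals which, with probability at least one half, does not move at all.

Theorem \ref{thm:main} applies to all three. Each is the limit of the unique martingales of a sequence of peacocks tending to $\gamma$.

\subsection{Convergence of the densities}\label{sec:ex:densities}

Let $\tilde\rho_t$ be the densities given by Theorem \ref{thm:main}. Splitting the integral at the ball of radius $R$,
\[
\int|\tilde\rho_t-\rho_t|\,dx=2\int(\tilde\rho_t-\rho_t)_+\,dx\le2\epsilon(2R)^d+2R^{-1}\left(\E_\PP|X_1|+\epsilon\right).
\]
So $\tilde\rho_t\to\rho_t$ in $L^1$ as $\epsilon\to0$, uniformly in $t$. The densities are uniformly bounded, and the same therefore holds in $L^p$ for $1\le p<\infty$.

Now let $\mu=\gamma$ and let $\PP$ be the law of the Brownian motion $B$ fitting it. If a peacock $\nu$ has densities bounded \emph{below} by $\rho_t-\epsilon$, then we can take $\alpha$ to have density $(2^{-d/2}\rho_0-\epsilon)_+$. For small $\epsilon$ this gives a $\QQ\in\M(\nu)$ satisfying (\ref{eq:frozen}) with $p\ge2^{-d}$. Then $2\dist(\PP,\QQ)$ is at least the infimum of $\E[|B_1-B_0|1_A]$ over events $A$ of probability $2^{-d}$, which is a positive constant. So the bound in Theorem \ref{thm:main} cannot be made two-sided.

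\subsection{Price bounds}

Consider a payoff $Z=f(X_{t_1},\ldots,X_{t_m})$ with $f$ bounded and continuous. The prices consistent with marginals $\mu$ form the interval with endpoints
\[
L(\mu)=\min_{\PP\in\M(\mu)}\E_\PP[Z],\qquad U(\mu)=\max_{\PP\in\M(\mu)}\E_\PP[Z],
\]
which are attained by Lemma \ref{lem:compact} below. Applying Theorem \ref{thm:methods} to a selection of maximizers, and then of minimizers, gives
\[
\liminf_{\nu\to\mu}U(\nu)=L(\mu),\qquad\limsup_{\nu\to\mu}L(\nu)=U(\mu)
\]
for every peacock $\mu$. That is, the lower semicontinuous envelope of the upper price is the lower price. If $\mu$ is regular then, by Theorem \ref{thm:main}, the interval can be collapsed to a single point, as near as we like to any chosen point of it, by a perturbation which changes the prices of all European payoffs bounded by one by a uniformly small amount.

\section{Compactness}\label{sec:compact}

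This section collects some facts which hold in every dimension. Call $(X,Y)$ a martingale pair if $Y$ is an integrable random vector and $\E[Y\mid X]=X$. The first lemma is the means by which marginals will control paths. It is a simple instance of the decomposition of martingale couplings into convex components (see \cite{DMT}).

\begin{lemma}\label{lem:confine}
Let $(X,Y)$ be a martingale pair. If $X$ and $Y$ have the same law then $X=Y$ almost surely. If their laws agree outside a compact convex set $K$ then, almost surely, either $X=Y$ or both lie in $K$.
\end{lemma}
\begin{proof}
Let $\phi$ be convex and Lipschitz with $\E[\phi(X)]=\E[\phi(Y)]$, and let $\phi'$ be a measurable choice of subgradient. The variable $\phi(Y)-\phi(X)-\phi'(X)\cdot(Y-X)$ is nonnegative with zero mean, so it vanishes and $\phi$ is affine on the segment $[X,Y]$. Taking $\phi(x)=\sqrt{1+|x|^2}$ gives the first statement.

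For the second, let $B$ be a closed ball containing $K$, with centre $z$ and radius $r$, and take
\[
\phi(x)=\left(\sqrt{1+|x-z|^2}-\sqrt{1+r^2}\right)_+
\]
with $\phi'=0$ on $B$. This vanishes on $K$, so the above applies. If $X\in B$ we get $\phi(Y)=0$, so $Y\in B$. If $X\notin B$ then $\phi$ is strictly convex near $X$, so $Y=X$. The result follows because $K$ is an intersection of countably many closed balls.
\end{proof}

If a martingale has marginals $\mu\in\Pc$, then its one-sided $L^1$ limits $X_{t-},X_{t+}$ have law $\mu_t$, and Lemma \ref{lem:confine} shows that they equal $X_t$. So the martingale is continuous in $L^1$ and has a \cadlag\ version. In particular, the theorem of Hirsch and Roynette quoted above gives $\M(\mu)\ne\emptyset$.

By a partition we mean times $0=t_0<\cdots<t_n=1$. For any $\PP\in\M$, the quantity
\[
\omega(\PP)=\max_k\E_\PP|X_{t_{k+1}}-X_{t_k}|
\]
tends to zero with the mesh of the partition.

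\begin{lemma}\label{lem:grid}
Let $\PP,\QQ\in\M$. Suppose that their distributions at the times of a partition can be coupled so that $\E|X_{t_k}-Y_{t_k}|\le a$ for each $k$. Then, $\dist(\PP,\QQ)\le3a+2\omega(\PP)$.
\end{lemma}
\begin{proof}
Extend the coupling to the whole paths using conditional distributions. For $t_k\le t\le t_{k+1}$, Jensen's inequality gives $\E|X_t-X_{t_k}|\le\omega(\PP)$ and
\[
\E|Y_t-Y_{t_k}|\le\E|Y_{t_{k+1}}-Y_{t_k}|\le\omega(\PP)+2a.
\]
Now apply the triangle inequality.
\end{proof}

The following is a version of Lemma 3.1 of \cite{Lowther}.

\begin{lemma}\label{lem:compact}
If $\mu^n\to\mu$ in $\Pc$ and $\PP_n\in\M(\mu^n)$, then a subsequence of $\PP_n$ converges in $\M$ to an element of $\M(\mu)$.
\end{lemma}
\begin{proof}
For each $t$ the laws $\mu^n_t$ converge in $W_1$, so are tight and uniformly integrable. Pass to a subsequence along which the joint law of the $X_q$, for rational $q$, converges weakly. By uniform integrability the finite-dimensional laws converge in $W_1$, and the limit is a martingale $(Y_q)$ indexed by the rationals, with marginals $\mu_q$. Its right limits, together with $Y_1$, define a \cadlag\ martingale with marginals $\mu$, which agrees with $Y$ at rational times by Lemma \ref{lem:confine}. Let $\PP$ be its law. For any rational partition, Lemma \ref{lem:grid} gives $\limsup_n\dist(\PP,\PP_n)\le2\omega(\PP)$, and this can be made arbitrarily small.
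\end{proof}

The distance between the marginals of $\PP$ and $\QQ$ is at most $\dist(\PP,\QQ)$, and convergence in $\M$ implies convergence of finite-dimensional distributions. So Lemma \ref{lem:compact} shows that $\M$ is complete, and justifies the description of its topology in the introduction. It also has the following immediate consequence.

\begin{corollary}\label{cor:open}
If $O\subseteq\M$ is open then $\{\mu\in\Pc:\M(\mu)\subseteq O\}$ is open.
\end{corollary}

Next, we approximate general martingales by simpler ones.

\begin{lemma}\label{lem:finite}
Given $\PP\in\M$, a partition and $a>0$, there is a martingale $V_0,\ldots,V_n$ on $(\D,\PP)$ taking finitely many values, with $\E|V_k-X_{t_k}|\le a$. Furthermore, the laws of bounded continuous martingales are dense in $\M$.
\end{lemma}
\begin{proof}
Choose simple $\F_{t_k}$-measurable variables $\xi_k$ with $\E|\xi_k-X_{t_k}|\le a/2$, and set $V_k=\E[X_1\mid\xi_0,\ldots,\xi_k]=\E[X_{t_k}\mid\xi_0,\ldots,\xi_k]$. This proves the first statement.

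Now take a real Brownian motion $B$ independent of $V_0$, and realize the law of $V$ by making each $V_{k+1}$ a function of $V_0,\ldots,V_k$ and $B_{t_{k+1}}-B_{t_k}$. Then $Y_t=\E[V_n\mid V_0,(B_s)_{s\le t}]$ is a bounded martingale with a continuous version, and $Y_{t_k}=V_k$. By Lemma \ref{lem:grid}, its law is within $3a+2\omega(\PP)$ of $\PP$.
\end{proof}

From now on, $\kappa_\eta$ denotes a smooth probability density supported in the closed ball of radius $\eta$ about the origin. For $\PP\in\M(\mu)$, let $\PP*\kappa_\eta$ be the law obtained by adding to the whole path a single independent vector with density $\kappa_\eta$. This is a martingale measure within distance $\eta$ of $\PP$. Its marginals $\mu*\kappa_\eta$ are regular, because
\begin{equation}\label{eq:mollify}
\|\alpha*\kappa_\eta-\beta*\kappa_\eta\|_\infty\le\Lip(\kappa_\eta)\,W_1(\alpha,\beta)
\end{equation}
for probability measures $\alpha,\beta$. Note also that the densities of a regular peacock form a compact subset of $C_0(\R^d)$, so are uniformly bounded and uniformly equicontinuous. We write $\nu\le\mu+\epsilon$ to mean that $\nu_t(dx)\le\mu_t(dx)+\epsilon\,dx$ for every $t$.

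\section{Forcing}\label{sec:forcing}

Suppose from here on that $d\ge2$. In this section we construct marginals for which every fitting martingale is close to a given $\PP$. The first step is to replace $\PP$ by a martingale on a lattice $\delta\Z^d$. For $z\in\delta\Z^d$, let $R_z$ be the cube $z+\delta[-1/2,1/2]^d$.

\begin{lemma}\label{lem:lattice}
Let $\mu$ be regular with densities $\rho_t$, let $\PP\in\M(\mu)$, and fix a partition and $a>0$. There is a $\delta\in(0,a/\sqrt d]$ and a martingale $Z_0,\ldots,Z_n$, defined on an extension of $(\D,\PP)$ and taking finitely many values in $\delta\Z^d$, such that
\begin{enumerate}
\item\label{it:close} $\E|Z_k-X_{t_k}|\le a$,
\item\label{it:density} $\delta^{-d}\PP(Z_k=z)\le\rho_{t_k}(x)+a$ for all $z\in\delta\Z^d$ and $x\in R_z$,
\item\label{it:spread} conditionally on $Z_0,\ldots,Z_k$, the law of $Z_{k+1}$ dominates the uniform distribution on $Z_k+\delta\{-1,1\}^d$ in the convex order.
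\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\eta\le a/2$ such that $|\rho_t(x)-\rho_t(y)|\le a/3$ whenever $|x-y|\le2\eta$. Then choose a positive $b\le a/4$ with $2b\Lip(\kappa_\eta)\le a/3$, and let $V$ be given by Lemma \ref{lem:finite} with $\E|V_k-X_{t_k}|\le b$. Set $D_0=V_0$ and $D_k=V_k-V_{k-1}$. We take $\delta$ small enough that $\delta\sqrt d\le\eta$ and $2(n+1)\delta\sqrt d\le b$.

Let $U_k$ be uniform on $[0,1)^d$, let $\xi_k$ be uniform on $\{-1,1\}^d$, and let $G$ take each value $z\in\delta\Z^d$ with probability $c\delta^d\kappa_\eta(z)$. The normalizing constant $c$ tends to $1$ as $\delta\to0$. These variables are taken independent of each other and of $X$. Rounding each coordinate, set
\[
D_k'=\delta\lfloor D_k/\delta+U_k\rfloor,\qquad Z_k'=\sum_{j=0}^k(D_j'+\delta\xi_j),\qquad Z_k=Z_k'+G.
\]
Averaging $D_k'$ over $U_k$ gives $D_k$. So $D_{k+1}'$ has zero mean conditionally on $G$, $\xi_{k+1}$ and $(V_j,U_j,\xi_j)_{j\le k}$. It follows that $Z$ is a martingale, and Jensen's inequality gives property \ref{it:spread}.

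Next, $|Z_k'-V_k|\le2(n+1)\delta\sqrt d\le b$. So $\E|Z_k'-X_{t_k}|\le2b$, and property \ref{it:close} follows from $|G|\le\eta$. Finally, for $x\in R_z$,
\begin{align*}
\delta^{-d}\PP(Z_k=z)=c\,\E[\kappa_\eta(z-Z_k')]&\le c\left(\rho_{t_k}*\kappa_\eta(z)+2b\Lip(\kappa_\eta)\right)\\
&\le c\left(\rho_{t_k}(x)+2a/3\right).
\end{align*}
As $\rho$ is bounded, property \ref{it:density} holds once $\delta$ is small enough.
\end{proof}

The marginals will be built from small changes, to each of which Lemma \ref{lem:confine} applies.

\begin{definition}\label{def:move}
Let $\alpha,\beta$ be finite measures and $U\subset\R^d$ be compact. We say that $\alpha$ can be \emph{moved to $\beta$ inside $U$} if there are measures
\[
\alpha=\alpha^0\preceq\alpha^1\preceq\cdots\preceq\alpha^m=\beta
\]
and compact convex sets $K_i\subseteq U$ such that $\alpha^i=\alpha^{i-1}$ outside $K_i$.
\end{definition}

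A box will mean a product of $d$ bounded intervals of positive length. Each point of a box is the mean of a unique product distribution on its vertices. Averaging these distributions shows that a measure on a box which is invariant under each of its $d$ coordinate reflections is dominated, in the convex order, by the measure of the same mass with equal atoms at the vertices.

\begin{lemma}\label{lem:segments}
Let $\alpha$ and $\beta$ be finite sums of uniform measures on boxes, and let $S$ and $T$ be the respective unions of these boxes. Form $\alpha^\circ$ by sharing the mass of each box of $\alpha$ equally among its vertices, and $\beta^\circ$ by concentrating the mass of each box of $\beta$ at its centre. If $\alpha^\circ\preceq\beta^\circ$, then $\alpha$ can be moved to $\beta$ inside $\overline S\cup\overline T\cup\Gamma$, where $\Gamma$ is a finite union of line segments.
\end{lemma}
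\begin{proof}
Treating one box at a time moves $\alpha$ to $\alpha^\circ$ inside $\overline S$, and $\beta^\circ$ to $\beta$ inside $\overline T$. By Strassen's theorem, $\beta^\circ=\int\pi_x\,d\alpha^\circ(x)$ for finitely supported probability measures $\pi_x$ with mean $x$. As $\alpha^\circ$ has finitely many atoms, it is enough to move the unit mass at $x$ to $\pi_x$ inside a finite union of segments. If $\pi_x$ is not a single atom, let $y$ be one of its atoms, with mass $p$, and let $y'$ be the barycentre of the rest. Replacing the unit mass at $x$ by masses $p$ at $y$ and $1-p$ at $y'$ is an increase in the convex order, and changes nothing outside the segment $[y,y']$. Continue from $y'$, by induction on the number of atoms.
\end{proof}

We now turn $Z$ into a sequence of absolutely continuous measures. Fix a positive integer $N$. We will use $N$ copies of $Z$, each with weight $1/N$, stored in $N+1$ disjoint regions of space. One region is therefore free to receive whichever copy is to be moved next.

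For $z\in\delta\Z^d$ and an open interval $J\subseteq(0,1)$, set
\[
R(z,J)=\left\{x:2|x^1-z^1|/\delta\in J\textrm{ and }|x^j-z^j|<\delta/2\textrm{ for }j\ge2\right\}.
\]
This is a union of two open boxes in $R_z$. It has volume $\delta^d|J|$, and is invariant under each coordinate reflection about $z$. Let $J_j=(j/(N+1),(j+1)/(N+1))$ for $j=0,\ldots,N$, and define $J_j$ for all integers $j$ by reducing modulo $N+1$.

Set $H_k=(Z_0,\ldots,Z_k)$, and call the values which it takes with positive probability the histories of generation $k$. For each $i\in\{1,\ldots,N\}$, each $k$ and each possible value $z$ of $Z_k$, cut $J_{i-k}$ into disjoint open intervals $J(i,h)$, one for each history $h$ of generation $k$ ending at $z$, with lengths
\[
|J(i,h)|=\PP(H_k=h\mid Z_k=z)/(N+1).
\]
The \emph{cell} $C(i,h)$ is the open set $R(z,J(i,h))$, and $m(i,h)$ will denote the uniform measure on it with mass $\PP(H_k=h)/N$. Its density on the cell is
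\begin{equation}\label{eq:celldensity}
(1+1/N)\,\delta^{-d}\,\PP(Z_k=z).
\end{equation}
For fixed $i$ and $k$ the cells are disjoint. The \emph{children} of $C(i,h)$ are the cells $C(i,h')$, where $h'$ extends $h$ by one step.

Start with the probability measure $\lambda_0$ given by the sum of all $m(i,h)$ of generation $0$. A \emph{transfer} replaces one term $m(i,h)$ by the sum of the measures of its children, which has the same mass. We carry out these transfers in the following order: for $k=0,\ldots,n-1$ in turn, and for $i=1,\ldots,N$ in turn, transfer all of the $m(i,h)$ of generation $k$, one after another. This gives probability measures $\lambda_0,\ldots,\lambda_L$ with
\[
\lambda_l=\lambda_{l-1}-\alpha_l+\beta_l,
\]
where $\alpha_l$ is the measure of a cell $S_l$, and $\beta_l$ is carried by the union $T_l$ of its children.

\begin{lemma}\label{lem:transfer}
For each $l$, the cells making up $\lambda_{l-1}+\beta_l$ are disjoint. Furthermore, $\alpha_l$ can be moved to $\beta_l$ inside a compact set $U_l\supseteq S_l$ satisfying
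\begin{equation}\label{eq:null}
\lambda_{l-1}(U_l\setminus S_l)=\lambda_l(U_l\setminus T_l)=0.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $S_l=C(i,h)$, where $h$ is of generation $k$ and ends at $z$. The cells of generation $k+1$ in $\lambda_{l-1}+\beta_l$ belong to copies $1,\ldots,i$, which use the intervals $J_{-k},\ldots,J_{i-k-1}$ respectively. Those of generation $k$ belong to copies $i,\ldots,N$, which use $J_{i-k},\ldots,J_{N-k}$. These $N+1$ intervals are distinct, so the cells are disjoint.

Now consider the measures $\alpha_l^\circ$ and $\beta_l^\circ$ of Lemma \ref{lem:segments}, normalized to have mass one. The first is carried by $z+\delta[-1,1]^d$ and is invariant under its coordinate reflections, so it is dominated by the uniform distribution on $z+\delta\{-1,1\}^d$. By Lemma \ref{lem:lattice} this is dominated by the law of $Z_{k+1}$ given $H_k=h$. That in turn is dominated by $\beta_l^\circ$, since the two boxes of each child are placed symmetrically about the corresponding value of $Z_{k+1}$. So Lemma \ref{lem:segments} applies, and we take $U_l=\overline{S_l}\cup\overline{T_l}\cup\Gamma$.

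The boundaries of the cells have zero Lebesgue measure and, because $d\ge2$, so does $\Gamma$. Disjointness of the cells gives $\lambda_{l-1}(T_l)=\lambda_l(S_l)=0$, and (\ref{eq:null}) follows.
\end{proof}

The intermediate measures in these moves have atoms. We remove them by smoothing, and keep the resulting densities small by moving the mass in many small batches. The order of these two choices matters: the smoothing is fixed first, and the estimate on the paths does not depend on the number of batches.

\begin{lemma}\label{lem:force}
Let $\mu$ be regular, $\PP\in\M(\mu)$ and $\epsilon>0$. Then there is a regular peacock $\nu\le\mu+\epsilon$ such that $\dist(\PP,\QQ)\le\epsilon$ for every $\QQ\in\M(\nu)$.
\end{lemma}
\begin{proof}
Set $a=\epsilon/8$. Choose a partition such that $\omega(\PP)\le a$, and $\|\rho_t-\rho_s\|_\infty\le a$ whenever $s,t$ lie in the same interval $[t_k,t_{k+1}]$. Let $Z$ be given by Lemma \ref{lem:lattice}, choose $N\ge(\sup\rho+2a)/a$, and construct $\lambda_0,\ldots,\lambda_L$ as above. Pick times $0=s_0<\cdots<s_L=1$ so that the intervals $[s_{l-1},s_l]$, for the transfers from generation $k$ to generation $k+1$, together make up $[t_k,t_{k+1}]$.

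The peacock will depend on a width $w\in(0,1]$ and a number of batches $r$. For each $l$, fix measures $\alpha_l^0,\ldots,\alpha_l^m$ and convex sets $K_1,\ldots,K_m\subseteq U_l$ as in Definition \ref{def:move}, moving $\alpha_l$ to $\beta_l$. Consider the probability measures
\begin{equation}\label{eq:batches}
(\lambda_{l-1}-\alpha_l)+\frac{r-j-1}{r}\,\alpha_l+\frac jr\,\beta_l+\frac1r\,\alpha_l^i,
\end{equation}
where $j$ runs through $0,\ldots,r-1$ and, for each $j$, the index $i$ runs through $0,\ldots,m$. The last measure for one value of $j$ is the first for the next. So this is a sequence leading from $\lambda_{l-1}$ to $\lambda_l$, increasing in the convex order, in which consecutive terms agree outside one of the $K_i$. Convolve each term with $\kappa_w$, assign the results to equally spaced times from $s_{l-1}$ to $s_l$, and interpolate linearly. This defines a regular peacock $\nu$, with $\nu_{s_l}=\lambda_l*\kappa_w$ whatever the value of $r$.

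Choose any $\QQ\in\M(\nu)$, and write $A^w$ for the closed $w$-neighbourhood of a compact set $A$. Consecutive smoothed terms agree outside a compact convex set $K_i^w\subseteq U_l^w$. Applying Lemma \ref{lem:confine} to each consecutive pair shows that, $\QQ$-almost surely,
\begin{equation}\label{eq:dichotomy}
\begin{split}
X_{s_{l-1}}\in U_l^w&\ \Rightarrow\ X_{s_l}\in U_l^w,\\
X_{s_{l-1}}\notin U_l^w&\ \Rightarrow\ X_{s_l}=X_{s_{l-1}}.
\end{split}
\end{equation}
Let $T_0$ be the union of the cells of generation $0$. Let $E$ be the event that $X_0\in T_0$ and that, for every $l$, we have $X_{s_{l-1}}\notin U_l^w\setminus S_l$ and $X_{s_l}\notin U_l^w\setminus T_l$. The probability that $E$ fails is at most
\[
e(w)=(\lambda_0*\kappa_w)(\R^d\setminus T_0)+\sum_{l=1}^L\Big((\lambda_{l-1}*\kappa_w)(U_l^w\setminus S_l)+(\lambda_l*\kappa_w)(U_l^w\setminus T_l)\Big),
\]
which depends on neither $r$ nor $\QQ$. As $w\to0$ the sets $U_l^w$ decrease to $U_l$, and $\lambda_l*\kappa_w\to\lambda_l$ in total variation. So (\ref{eq:null}) gives $e(w)\to0$.

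Suppose that $E$ occurs and that $X_{s_{l-1}}$ lies in one of the cells of $\lambda_{l-1}$. If this cell is $S_l$, then (\ref{eq:dichotomy}) gives $X_{s_l}\in U_l^w$ and hence $X_{s_l}\in T_l$. If it is any other cell, then $X_{s_{l-1}}\notin U_l^w$ and $X_{s_l}=X_{s_{l-1}}$. By induction, $X_{s_l}$ always lies in a cell of $\lambda_l$, which is either the previous cell or one of its children. Now define $\hat H=(\hat Z_0,\ldots,\hat Z_n)$ to be $h$ if $X_1$ lies in a cell $C(i,h)$ of generation $n$, and to be some fixed history otherwise. We have shown that, on $E$,
\[
X_{t_k}\in R_{\hat Z_k}\qquad(k=0,\ldots,n).
\]
The law of $\hat H$ is determined by $\lambda_L*\kappa_w$, and tends to the law of $H_n$ in total variation as $w\to0$. All of the variables $X_{t_k}$, $\hat Z_k$ and $Z_k$ here lie in a bounded set independent of $w$, $r$ and $\QQ$, and the points of $R_z$ are within $a/2$ of $z$. So, for all small enough $w$, the law of $(X_{t_k})_{k\le n}$ under $\QQ$ can be coupled with $Z$ so that the expected distance at each time is at most $a$. Combining this with Lemmas \ref{lem:lattice} and \ref{lem:grid},
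\[
\dist(\PP,\QQ)\le6a+2\omega(\PP)\le\epsilon
\]
for every $r$ and every $\QQ\in\M(\nu)$. Fix such a $w$, also taking it small enough that $\rho_t*\kappa_w\le\rho_t+a$ for all $t$.

We still have to bound the densities. Let $t\in[s_{l-1},s_l]\subseteq[t_k,t_{k+1}]$. The cells of $\lambda_{l-1}+\beta_l$ are disjoint and of generation $k$ or $k+1$. By (\ref{eq:celldensity}) and Lemma \ref{lem:lattice}, this measure has density at most
\[
(1+1/N)(\rho_t+2a)\le\rho_t+3a.
\]
The measure (\ref{eq:batches}) is bounded by $\lambda_{l-1}+\beta_l+\alpha_l^i/r$, and $\alpha_l^i$ has mass at most one. So $\nu_t$ has density at most $\rho_t+4a+\|\kappa_w\|_\infty/r$. Taking $r$ large gives $\nu\le\mu+\epsilon$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We pass from Lemma \ref{lem:force} to exact uniqueness by applying it repeatedly, as in the proof of the Baire category theorem. The Markov property will come for free. On the line, the link between uniqueness and the Markov property appears in \cite{Lowther} and \cite{BHJ}.

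\begin{lemma}\label{lem:markov}
If $\M(\nu)=\{\QQ\}$ then $X$ is Markov at stopping times under $\QQ$.
\end{lemma}
\begin{proof}
Let $\tau\le1$ be a stopping time, and let $K(\tau,X_\tau,\cdot)$ be the conditional law of the path $(X_{t\vee\tau})_{t\in[0,1]}$ given $(\tau,X_\tau)$. By optional sampling, for almost every $(s,x)$ the measure $K(s,x,\cdot)$ is the law of a martingale equal to $x$ up to time $s$. Let $X'$ agree with $X$ up to time $\tau$ and afterwards follow a path drawn, conditionally on $X$, from $K(\tau,X_\tau,\cdot)$. Then $X'$ is a martingale. It equals $X$ at time $t$ on the event $\{\tau>t\}$, and $(\tau,X'_{t\vee\tau})$ has the same law as $(\tau,X_{t\vee\tau})$. So $X'$ has marginals $\nu$ and must have law $\QQ$. Galmarino's test gives $\tau(X')=\tau(X)$, so $X'$ has the required conditional independence by construction.
\end{proof}

To obtain continuous paths, let $\Oc_j$ be the set of $\QQ\in\M$ such that
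\begin{equation}\label{eq:Oj}
\sum_k\E_\QQ\left[\left(|X_{t_{k+1}}-X_{t_k}|-1/j\right)_+\right]<1/j^2
\end{equation}
for some partition. For a fixed partition the left hand side is continuous on $\M$, so $\Oc_j$ is open.

\begin{lemma}\label{lem:paths}
The law of a bounded continuous martingale lies in every $\Oc_j$. If $\QQ$ lies in every $\Oc_j$, then $X$ has continuous paths $\QQ$-almost surely.
\end{lemma}
\begin{proof}
The sum in (\ref{eq:Oj}) is at most $j^3\,\E\sum_k|X_{t_{k+1}}-X_{t_k}|^4$. For a bounded continuous martingale this tends to zero with the mesh, since the sum of the squared increments is bounded in $L^2$ and the largest squared increment tends to zero in $L^2$.

If (\ref{eq:Oj}) holds, apply Doob's inequality to the submartingale $(|X_t-X_{t_k}|-1/j)_+$ on each interval $[t_k,t_{k+1}]$. This shows that, outside an event of probability $1/j$, we have $|X_t-X_{t_k}|\le2/j$ for all $k$ and all $t\in[t_k,t_{k+1}]$. So the probability of a jump larger than $4/j$ is at most $1/j$.
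\end{proof}

Write $B(\PP,\epsilon)$ for the open ball in $\M$.

\begin{lemma}\label{lem:step}
Let $\mu$ be regular, $\PP\in\M(\mu)$, $\epsilon>0$ and $j\ge1$. Then there is a regular peacock $\nu\le\mu+\epsilon$ with $\M(\nu)\subseteq\Oc_j\cap B(\PP,\epsilon)$.
\end{lemma}
\begin{proof}
Choose $\eta\le\epsilon/4$ with $\mu*\kappa_\eta\le\mu+\epsilon/4$. By Lemma \ref{lem:finite} there is a bounded continuous martingale whose law $\PP'$ satisfies $(1+\Lip(\kappa_\eta))\dist(\PP,\PP')\le\epsilon/4$. Then $\PP''=\PP'*\kappa_\eta$ is again the law of a bounded continuous martingale, and lies in the open set $\Oc_j\cap B(\PP,\epsilon)$. Its marginals $\mu''$ are regular, and (\ref{eq:mollify}) gives $\mu''\le\mu+\epsilon/2$. Now apply Lemma \ref{lem:force} to $\mu''$ and $\PP''$, with a sufficiently small value in place of $\epsilon$.
\end{proof}

The first three theorems can now be proved.

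\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\mu^0=\mu$, $\PP_0=\PP$ and $r_0=\epsilon$. Suppose that we have a regular peacock $\mu^{j-1}$, a measure $\PP_{j-1}\in\M(\mu^{j-1})$ and $r_{j-1}>0$. Lemma \ref{lem:step} gives a regular $\mu^j\le\mu^{j-1}+r_{j-1}/2$ with
\[
\M(\mu^j)\subseteq O_j\equiv\Oc_j\cap B(\PP_{j-1},r_{j-1}/2).
\]
Pick any $\PP_j\in\M(\mu^j)$. By Corollary \ref{cor:open} there is a positive $r_j\le r_{j-1}/2$ such that $\M(\nu)\subseteq O_j$ whenever $W(\nu,\mu^j)\le r_j$.

We have $W(\mu^{j+1},\mu^j)\le\dist(\PP_{j+1},\PP_j)\le r_j/2$ and $\sum_{i\ge j}r_i/2\le r_j$. So $\mu^j$ converges to a peacock $\nu$ with $W(\nu,\mu^j)\le r_j$ for every $j$. The nonempty set $\M(\nu)$ is therefore contained in every $O_j$. These have diameters tending to zero, so $\M(\nu)$ consists of a single measure $\QQ$. As $\QQ\in O_1$ we have $\dist(\PP,\QQ)<\epsilon$, and Lemmas \ref{lem:markov} and \ref{lem:paths} give the Markov property and continuity of the paths. Finally, $\mu^j\le\mu+\epsilon$ for every $j$, and this inequality is preserved under weak limits.
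\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $G_j$ be the set of peacocks $\nu$ such that $\M(\nu)\subseteq\Oc_j\cap B(\PP,1/j)$ for some $\PP\in\M$. This is open by Corollary \ref{cor:open}. The peacocks in $G=\bigcap_jG_j$ are rigid, and their martingales have the stated properties by Lemmas \ref{lem:markov} and \ref{lem:paths}. The peacock constructed in the proof of Theorem \ref{thm:main} belongs to $G$.

Every $\PP\in\M$ is the limit of the measures $\PP*\kappa_\eta$, which have regular marginals. So the measures with marginals in $G$ are dense in $\M$. The map from $\M$ to $\Pc$ taking a measure to its marginals is continuous and onto. Hence these measures form a $G_\delta$ set, and $G$ is dense in $\Pc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:methods}]
Every limit point has marginals $\mu$. Conversely, let $\PP\in\M(\mu)$. The set of $\nu$ with $\M(\nu)\subseteq B(\PP,1/n)$ is open by Corollary \ref{cor:open} and nonempty by Theorem \ref{thm:generic}, so it contains some $\nu^n\in S$. Then $\QQ_{\nu^n}\to\PP$ and, consequently, $\nu^n\to\mu$.

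If the selection is continuous at $\mu\in S$, this shows that $\M(\mu)=\{\QQ_\mu\}$. If $\mu$ is rigid, then continuity at $\mu$ follows from Lemma \ref{lem:compact}.
\end{proof}

\section{Smooth Marginals}\label{sec:smooth}

We saw in Section \ref{sec:ex:densities} that uniformly small perturbations of the Gaussian densities cannot force Brownian motion. They can, however, force a single process $f(X_t)$ to be nearly a martingale. We prove Theorem \ref{thm:smooth} by finding so many functions $f$ for which this is possible that no martingale can satisfy all of the resulting conditions.

In this section $\rho_t$ is the density of $\gamma_t$, so that $\partial_t\rho=\frac12\Delta\rho$. For a square integrable $\QQ\in\M$ and a continuous $f$ of at most quadratic growth, set
\begin{equation}\label{eq:v}
v(\QQ,f)=\E_\QQ\big|\E_\QQ[f(X_1)\mid X_0]-f(X_0)\big|=\sup_g\E_\QQ\big[g(X_0)(f(X_1)-f(X_0))\big],
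\end{equation}
where the supremum is over continuous functions with $|g|\le1$. This is a seminorm in $f$. The second expression shows that it is lower semicontinuous in $\QQ$ along sequences with bounded fourth moments.

The basic estimate is as follows. The projection argument in its proof is taken from Lemma 1.1 of \cite{BJ}. We write $\delta_x$ for the unit mass at $x$.

\begin{lemma}\label{lem:split}
Let $(X,Y)$ be a bounded martingale pair such that the law of $Y$ minus the law of $X$ is
\[
p\left(\tfrac12\delta_{x+\theta}+\tfrac12\delta_{x-\theta}-\delta_x\right)*\kappa_\eta,
\]
where $\theta\ne0$. Let $f$ be twice continuously differentiable, with $|\theta^{\top}\nabla^2f\,\theta|\le c$ on the closed $\eta$-neighbourhood $K$ of the segment $[x-\theta,x+\theta]$. Then,
\[
\E\big|f(Y)-f(X)-\nabla f(X)\cdot(Y-X)\big|\le pc/2.
\]
\end{lemma}
\begin{proof}
The projections of $X$ and $Y$ orthogonal to $\theta$ form a martingale pair with equal laws. By Lemma \ref{lem:confine}, $Y-X=u\theta$ for a real random variable $u$. The same lemma shows that $[X,Y]\subseteq K$ whenever $u\ne0$. So, by Taylor's theorem, the expectation is at most $c\,\E[u^2]/2$. Finally, $|\theta|^2\E[u^2]=\E|Y|^2-\E|X|^2=p|\theta|^2$.
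\end{proof}

Say that a smooth function $A$ from $[0,1]\times\R^d$ to the symmetric matrices is \emph{admissible} if it equals $I$ outside a compact set, $I/2\le A\le2I$, and
\begin{equation}\label{eq:admissible}
\sum_{i,j}\partial_i\partial_j(A_{ij}\rho)=\Delta\rho.
\end{equation}
This means that $\rho$ solves the forward equation for the diffusion matrix $A$. Also, say that a peacock $\nu$ is \emph{$m$-close} to $\gamma$ if $W(\nu,\gamma)<1/m$ and each spatial derivative of order at most $m$ of the difference of their densities has norm less than $1/m$ in the H\"older space $C^{1-1/(m+1)}([0,1];C_0(\R^d))$.

\begin{lemma}\label{lem:drift}
Let $A$ be admissible, and let $f$ have a bounded and uniformly continuous Hessian, with $|\tr(A\nabla^2f)|\le b$ everywhere. For each $m\ge1$ there is a compactly supported peacock $\nu$ which is $m$-close to $\gamma$, and such that
\[
v(\QQ,f)\le b/2+1/m
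\]
for every $\QQ\in\M(\nu)$. Its fourth moments are bounded by a constant depending only on $d$, and all spatial derivatives of its densities are Lipschitz in $t$ in the uniform norm.
\end{lemma}
\begin{proof}
At a point $(t,x)$, let $u_1,\ldots,u_d$ be an orthonormal basis of eigenvectors of $A^{1/2}\nabla^2f\,A^{1/2}$. With independent fair signs $\xi_i$, set $\theta=A^{1/2}\sum_i\xi_iu_i$. This random vector is symmetric, has covariance $A(t,x)$, and all of its values satisfy
\begin{equation}\label{eq:theta}
0<|\theta|^2\le2d,\qquad\theta^{\top}\nabla^2f(x)\,\theta=\tr\left(A(t,x)\nabla^2f(x)\right).
\end{equation}
For each $n$, define a Markov chain $V_0,\ldots,V_n$ taking finitely many values as follows. Let $V_0$ be the conditional expectation of a standard normal vector on a finite $\sigma$-algebra, chosen so that its law tends to $\gamma_0$ as $n\to\infty$. Let $V_{k+1}=V_k+\theta/\sqrt n$, with $\theta$ drawn as above at the point $(k/n,V_k)$. This is a martingale with increments bounded by $\sqrt{2d/n}$, so its fourth moments are bounded in terms of $d$.

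We check that the law of $V_{\lfloor nt\rfloor}$ tends to $\gamma_t$. For smooth $\psi$ of compact support, the backward equation $\partial_su+\frac12\tr(A\nabla^2u)=0$ on $[0,t]$, with $u(t,\cdot)=\psi$, has a solution with bounded derivatives of all orders (see \cite{SV}, Section 3.2). By (\ref{eq:admissible}), $\gamma_s(u(s,\cdot))$ does not depend on $s$. By Taylor's theorem, $\E[u(k/n,V_k)]$ changes by $O(n^{-3/2})$ at each step. So $\E[\psi(V_{\lfloor nt\rfloor})]\to\gamma_0(u(0,\cdot))=\gamma_t(\psi)$. The moment bound gives convergence in $W_1$, and this is uniform in $t$ because $\E|V_k-V_l|^2\le2d|k-l|/n$.

The law of $V_{k+1}$ is obtained from that of $V_k$ by adding finitely many terms
\[
p\left(\tfrac12\delta_{x+\theta/\sqrt n}+\tfrac12\delta_{x-\theta/\sqrt n}-\delta_x\right),
\]
one for each possible value $(x,\theta)$ of the position and the step, where $p$ is its probability. Add these one at a time during $[k/n,(k+1)/n]$, each at a constant rate over an interval of length $p/n$. This gives a peacock $\lambda^n$. As $\lambda^n_t$ is within $\sqrt{2d/n}$ of the law of $V_{\lfloor nt\rfloor}$ in $W_1$, we have $W(\lambda^n,\gamma)\to0$. We take $\nu=\lambda^n*\kappa_\eta$ with $\eta\le1$.

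On each of the intervals just described, the time derivative of the density of $\nu$ is $n/2$ times a second difference of $\kappa_\eta$ with step $\theta/\sqrt n$. So each spatial derivative of the density is Lipschitz in $t$, with a constant independent of $n$. As $n\to\infty$ it converges uniformly to the corresponding derivative of $\rho_t*\kappa_\eta$, by (\ref{eq:mollify}) applied to the derivatives of $\kappa_\eta$. It therefore converges in every H\"older norm of exponent less than one. Also, $\rho*\kappa_\eta\to\rho$ uniformly with all derivatives in $t$ and $x$ as $\eta\to0$. So $\nu$ is $m$-close to $\gamma$ if we take $\eta$ small and then $n$ large.

Finally, let $\QQ\in\M(\nu)$, and apply Lemma \ref{lem:split} to the values of $X$ at the ends of each interval. If $\zeta$ is the modulus of continuity of $\nabla^2f$ in the operator norm then, by (\ref{eq:theta}), we can take $c=n^{-1}(b+2d\,\zeta(\eta+\sqrt{2d/n}))$. The gradient terms have zero mean given $X_0$, and the weights $p$ of all the intervals sum to $n$. So,
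\[
v(\QQ,f)\le b/2+d\,\zeta\big(\eta+\sqrt{2d/n}\big),
\]
and the last term is less than $1/m$ for small $\eta$ and large $n$.
\end{proof}

In one dimension the only admissible $A$ is the identity. For $d\ge2$, there are enough admissible matrices to deal with a large class of perturbations of the harmonic function $x^1x^2$.

\begin{lemma}\label{lem:matrices}
Let $\phi$ be smooth, of compact support, and odd in the first coordinate $x^1$. There is a constant $C$ such that, for all large enough $\Lambda$, the function $f=\Lambda x^1x^2+\phi$ satisfies $|\tr(A\nabla^2f)|\le C/\Lambda$ for some admissible $A$.
\end{lemma}
\begin{proof}
The function $g=\rho\,\Delta\phi$ is odd in $x^1$. So $g=\partial_1h$, where $h(t,x)$ is smooth and of compact support. Define a symmetric matrix $M$ by
\[
M_{11}=\partial_2h,\qquad M_{12}=M_{21}=-g/2,
\]
with all other entries zero. Then $\sum_{i,j}\partial_i\partial_jM_{ij}=\partial_1^2\partial_2h-\partial_1\partial_2g=0$. As $\rho$ is bounded away from zero on the support of $M$, the matrix $A=I+M/(\Lambda\rho)$ is admissible for large $\Lambda$. Furthermore,
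\[
\tr(A\nabla^2f)=\frac{2M_{12}}{\rho}+\Delta\phi+\frac{\tr(M\nabla^2\phi)}{\Lambda\rho},
\]
and the first two terms cancel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\Phi$ be a countable set of functions as in Lemma \ref{lem:matrices}, uniformly dense among the functions in $C_0(\R^d)$ which are odd in $x^1$. Consider the functions $f=\Lambda x^1x^2+\phi$, for $\phi\in\Phi$ and all integers $\Lambda$ large enough for that lemma, and set $b(f)=C/\Lambda$. Include also $f=x^1x^2$, for which we take $A=I$ and $b(f)=0$. Let $f_1,f_2,\ldots$ be a sequence in which each of these functions occurs infinitely often, and let $\nu^m$ be the $m$-close peacock given by Lemma \ref{lem:drift} for $f_m$. This sequence has the first property in the theorem.

Suppose that $\QQ_m\in\M(\nu^m)$ converges to $\QQ$, which must lie in $\M(\gamma)$. Passing to the limit along the indices with $f_m=f$ gives $v(\QQ,f)\le b(f)/2$ for each $f$ in the list. In particular $v(\QQ,x^1x^2)=0$ so, for $\phi\in\Phi$,
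\[
v(\QQ,\phi)=v(\QQ,\Lambda x^1x^2+\phi)\le C/(2\Lambda).
\]
Letting $\Lambda\to\infty$ gives $v(\QQ,\phi)=0$. Let $\pi_x$ be the law of $X_1$ given $X_0=x$ under $\QQ$, and let a bar denote reflection in the hyperplane $\{x^1=0\}$. For $\gamma_0$-almost every $x$ we have $x\ne\bar x$ and $\pi_x(\phi)=\phi(x)$ for all $\phi\in\Phi$. The latter says that
\[
\pi_x-\bar\pi_x=\delta_x-\delta_{\bar x}.
\]
Evaluating at the set $\{x\}$ gives $\pi_x(\{x\})\ge1$. So $X_1=X_0$ almost surely, contradicting $\gamma_1\ne\gamma_0$.

To make the densities strictly positive, let $\tilde\nu^m_t$ be the convolution of $\nu^m_t$ with $N(0,\epsilon_m(1+t)I)$. This is a peacock, and each spatial derivative of its densities differs from that of $\nu^m$ by $O(\epsilon_m)$ in the Lipschitz norm in $t$. So, if $\epsilon_m$ is small enough, $\tilde\nu^m$ is still $m$-close to $\gamma$. By Corollary \ref{cor:open} we can also arrange that every element of $\M(\tilde\nu^m)$ is within $1/m$ of $\M(\nu^m)$. A convergent sequence of martingale measures fitting $\tilde\nu^m$ would then give one fitting $\nu^m$, which we have shown to be impossible.
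\end{proof}

The marginals $\tilde\nu^m$ are Gaussian regularizations of exactly the kind considered in \cite{PRS}. Each of them is therefore fitted by a non-degenerate martingale diffusion, but these diffusions cannot be chosen to converge.

\end{document}
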